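\documentclass[letterpaper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainintro}{Theorem \ref{main}}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\renewcommand{\labelenumi}{(\roman{enumi})}

\def\C{\mathbf{C}}
\def\Z{\mathbf{Z}}
\def\la{\lambda}
\def\tp{t_+}
\def\tm{t_-}
\def\tensor{\otimes}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\def\Homgr{\Hom_{\mathrm{gr}}}
\def\Endgr{\End_{\mathrm{gr}}}
\def\grMod{\text{-}\mathrm{grMod}}

\title{Classical generalized Weyl algebras: a short proof of the graded Morita classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
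We give a short, elementary proof of Shipman's classification of the classical
generalized Weyl algebras up to strongly graded Morita equivalence. Both
directions rest on the function that counts the roots of the defining polynomial
among $\la,\la-1,\la-2,\dotsc$. Differences of its values are distances between
projective graded modules, and this gives necessity. The same differences
prescribe the zeros of the elements of an explicit bimodule, and this gives
sufficiency.
\end{abstract}

\maketitle

\section{Introduction}

Each polynomial in one variable gives rise to an algebra on three generators.

\begin{defn}[Classical GWA]
For $v\in\C[h]$, the \emph{classical generalized Weyl algebra} (GWA) $T(v)$ is
the $\C$ algebra with generators $h,\tp,\tm$ and relations
\[
h\tp=\tp(h+1),\qquad \tm h=(h+1)\tm,\qquad \tp\tm=v(h),\qquad \tm\tp=v(h+1).
\]
\end{defn}

We grade $T(v)$ by $\deg h=0$ and $\deg t_\pm=\pm1$. For a graded algebra $A$,
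let $A\grMod$ be the category of graded left modules and degree preserving maps,
with morphism spaces $\Homgr$. Shifts are indexed so that $M[n]_i=M_{i+n}$. We
write $\ord_\la p$ for the order of vanishing of a polynomial $p$ at $\la\in\C$,
with $\ord_\la0=\infty$. Defining polynomials are nonzero everywhere except in
Remark \ref{zero}.

These algebras were introduced by Bavula \cite{Bav} and by Hodges \cite{H}, who
asked when two of them are Morita equivalent. Richard and Solotar \cite{RS} found
necessary conditions, and Tikaradze \cite{T} treats polynomials without multiple
roots by reduction modulo large primes. Shipman \cite{Sh} formulated a graded
form of the problem and solved it for arbitrary multiplicities. His answer
involves two notions.

\begin{defn}
A $\C$-linear equivalence $F:B\grMod\to A\grMod$ is called a \emph{strongly
graded Morita equivalence} if $F(M[1])$ and $F(M)[1]$ are isomorphic for each
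object $M$. The isomorphisms are not required to be natural.
\end{defn}

\begin{defn}[Type]
Given $v$ and a coset of $\Z$ in $\C$, list the distinct roots of $v$ in that
coset from left to right, and record their multiplicities $(m_1,\dotsc,m_r)$,
where $r\geq0$. Two polynomials have the same \emph{type} if they give the same
sequence on every coset.
\end{defn}

\begin{mainintro}[Shipman]
There is a strongly graded Morita equivalence between $T(v_1)$ and $T(v_2)$ if
and only if there is a $b\in\C$ such that $v_1(h+b)$ has the same type as
$v_2(h)$.
\end{mainintro}

Our purpose is to prove this theorem directly from the definitions. The proof of
necessity in \cite{Sh}, which is the only earlier one we know, uses the
classification of simple graded modules and the extensions between them,
projective generators and blocks for a category $\mathcal O$, and an analysis of
modules filtered by Verma modules. We need none of these.

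In section 2 we define a distance between certain graded modules by asking to
what order a composite $X\to Y\to X$ must vanish at a given point. The distances
between shifts of $T(v)$ record the type of $v$. We borrow the central action of
a polynomial ring on graded modules, which appears in \cite{Si,Sh,W}. We also
keep two ideas of \cite{Sh}: this action produces the number $b$, and finite
generation stops an equivalence from exchanging high and low degrees. Sierra
\cite{Si} and Won \cite{W} studied equivalences through rank one projectives when
$\deg v\le2$. The distance itself is modeled on the sums $m_{ij}+m_{ji}$ of
entries of the exponent matrix of a tiled order \cite{P}.

In section 3 we write down a bimodule for each pair of polynomials. The usual
route to sufficiency moves roots one step at a time. It goes back to Stafford
\cite{St}, Hodges \cite{H} and Jordan; see \cite[\S3]{FGW} for an account. In
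\cite{Sh} each step is carried out inside an auxiliary quiver algebra. Bimodules
that move all of the roots together occur in \cite{MV} and, for roots that are
distinct modulo $\Z$, in \cite[\S3.1]{K}. We describe ours by the zeros of their
homogeneous elements, as is done for modules and rings in \cite{Si,BR,W}. With
this description, invertibility is a short computation that is the same for all
multiplicities.

In section 4 we deduce the theorem. No result from the works cited above is used
in the proof.

\section{Projective graded modules}

We first restate the notion of type. Put
\[
s_v(\la)=\sum_{k\geq0}\ord_{\la-k}v,\qquad\la\in\C.
\]
As $i$ runs through $\Z$, the number $s_v(\la+i)$ is nondecreasing and is zero
for $i\ll0$. Its values are the partial sums $0,m_1,m_1+m_2,\dotsc$ of the
multiplicities on $\la+\Z$. A sequence of positive integers is determined by its
set of partial sums, so
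\begin{equation}\label{type}
\text{$v$ and $w$ have the same type}\iff
s_v(\la+\Z)=s_w(\la+\Z)\ \text{ for all }\la\in\C .
\end{equation}

Let $A=T(v)$. By the relations, $A_{\pm n}=\C[h]t_\pm^n$ for $n\geq0$. Let
$D=\bigoplus_{n\in\Z}\C[h]t^n$ be the ring of difference operators, in which
$f(h)t=tf(h+1)$ and $\deg t=1$. There is a homomorphism of graded algebras
$A\to D$ with $h\mapsto h$, $\tp\mapsto t$ and $\tm\mapsto t^{-1}v$. It sends
$\tm^n$ to $v^{(n)}t^{-n}$, where
\begin{equation}\label{product}
v^{(n)}=v(h+1)\dotsm v(h+n),\qquad \ord_\la v^{(n)}=s_v(\la+n)-s_v(\la).
\end{equation}
Since $v^{(n)}\neq0$, the homomorphism is injective. We identify $A$ with its
image, so that
\begin{equation}\label{pieces}
A_n=\C[h]\,t^n,\qquad A_{-n}=\C[h]\,v^{(n)}t^{-n}\qquad(n\geq0).
\end{equation}

For a graded module $M$, let $z_M$ be the operator that acts on $M_i$ as $h-i$.
It is $A$-linear because $ha=a(h+n)$ for $a\in A_n$, and it commutes with all
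degree preserving module maps. Thus $z$ belongs to the \emph{center} of
$A\grMod$, the algebra of natural endomorphisms of the identity functor. In
particular, composition of maps is $\C[z]$-bilinear. On the vector space
underlying both $M$ and $M[1]$ we have
\begin{equation}\label{shift}
z_{M[1]}=z_M+1.
\end{equation}

Let $P_i=A[-i]$ be the free module on a generator $e_i$ of degree $i$. Evaluation
at $e_i$ identifies $\Homgr(P_i,P_j)$ with $A_{i-j}e_j$, on which $z$ acts as
$h-i$. By \eqref{pieces}, this is a free $\C[z]$ module of rank one, and
$\Endgr(P_i)=\C[z]$.

\begin{lemma}\label{center}
The center of $A\grMod$ is the polynomial ring $\C[z]$.
\end{lemma}

\begin{proof}
An element $\eta$ of the center acts on $P_i$ as $p_i(z)$ for a unique polynomial
$p_i$. Naturality says that $p_i-p_j$ annihilates $\Homgr(P_i,P_j)$, so
$p_i=p_j$. Every graded module is a sum of images of the $P_i$, so $\eta=p_0(z)$.
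\end{proof}

\begin{defn}
Call a graded module $X$ \emph{thin} if the map $\C[z]\to\Endgr(X)$ is bijective,
and regard its endomorphisms as polynomials. For thin $X,Y$ and $\la\in\C$, set
\[
d_\la(X,Y)=\min\{\ord_\la(gf): f\in\Homgr(X,Y),\ g\in\Homgr(Y,X)\}
\in\Z_{\geq0}\cup\{\infty\}.
\]
\end{defn}

\begin{lemma}\label{distance}\mbox{}
\begin{enumerate}
\item $d_\la$ is symmetric and satisfies the triangle inequality. Hence
$d_\la(X,Y)$ does not change when $X$ or $Y$ is replaced by a thin module at
distance zero from it.
\item $d_\la(P_i,P_j)=|s_v(\la+i)-s_v(\la+j)|$.
\item If a thin module $X$ is a direct summand of
$P_{j_1}\oplus\dotsb\oplus P_{j_r}$, then $d_\la(X,P_{j_k})=0$ for some $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f:X\to Y$ and $g:Y\to X$, with $gf=p(z)$ and $fg=q(z)$. Then
$p^2=g(fg)f=qp$, so $q=p$ whenever $p\neq0$. This gives symmetry. If $Z$ is thin
and $f':Y\to Z$, $g':Z\to Y$ satisfy $g'f'=r(z)$, then $(gg')(f'f)=r(z)p(z)$.
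This gives the triangle inequality.

(ii) By symmetry we may assume that $n=j-i\geq0$. The $\C[z]$ modules
$\Homgr(P_i,P_j)$ and $\Homgr(P_j,P_i)$ are generated by $f:e_i\mapsto\tm^ne_j$
and $g:e_j\mapsto\tp^ne_i$. We have $gf(e_i)=\tm^n\tp^ne_i=v^{(n)}(h)e_i$, so
$gf=v^{(n)}(z+i)$. By \eqref{product}, its order at $\la$ is
$s_v(\la+j)-s_v(\la+i)$.

(iii) Let $f_k:X\to P_{j_k}$ and $g_k:P_{j_k}\to X$ be the components of the
inclusion and the projection. The polynomials $g_kf_k$ add up to $1$, so one of
them does not vanish at $\la$.
\end{proof}

\section{Bimodules of difference operators}

Formulas \eqref{product} and \eqref{pieces} describe $T(v)\subset D$ by vanishing
conditions in which $s_v$ occurs twice. To get a bimodule, we let the two
occurrences come from different polynomials.

\begin{defn}
Let $H(v,w)\subset D$ be the graded subspace spanned by the elements $ft^{-n}$,
with $f\in\C[h]$ and $n\in\Z$, such that
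\[
\ord_\la f\geq s_w(\la+n)-s_v(\la)\quad\text{for all }\la\in\C.
\]
\end{defn}

As usual, a product of subspaces of $D$ means the span of the products of their
elements.

\begin{lemma}\label{bimodules}\mbox{}
\begin{enumerate}
\item $H(v,v)=T(v)$.
\item $H(u,v)H(v,w)\subset H(u,w)$.
\item If $v$ and $w$ have the same type, then $1\in H(v,w)H(w,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $n\leq0$ the condition on $f$ is vacuous. For $n>0$ it says that
$v^{(n)}$ divides $f$, by \eqref{product}. This agrees with \eqref{pieces}.

(ii) Let $ft^{-n}\in H(u,v)$ and $gt^{-m}\in H(v,w)$. Their product is
$f(h)g(h+n)t^{-n-m}$, and the order of its coefficient at $\la$ is at least
\[
\bigl(s_v(\la+n)-s_u(\la)\bigr)+\bigl(s_w(\la+n+m)-s_v(\la+n)\bigr)
=s_w(\la+n+m)-s_u(\la).
\]

(iii) For $n\in\Z$ put $c_n(\la)=s_w(\la+n)-s_v(\la)$. This function is zero on
every coset of $\Z$ that contains no root of $vw$. On each of the finitely many
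other cosets it is zero far to the left. It is also zero far to the right,
because $v$ and $w$ have equally many roots in the coset, counted with
multiplicity. So $c_n$ has finite support, and there are polynomials $p_n,q_n$
with
\[
\ord_\la p_n=\max(c_n(\la),0),\qquad\ord_\la q_n=\max(-c_n(\la),0)
\qquad\text{for all }\la.
\]
Then $p_nt^{-n}\in H(v,w)$. Also $t^nq_n=q_n(h-n)t^n\in H(w,v)$, since
\[
\ord_\la q_n(h-n)\geq-c_n(\la-n)=s_v(\la-n)-s_w(\la).
\]
Therefore $H(v,w)H(w,v)$ contains the ideal of $\C[h]$ generated by all of the
$p_nq_n$. By \eqref{type}, for every $\la$ there is an $n$ with $c_n(\la)=0$, and
then $p_nq_n$ does not vanish at $\la$. So this ideal is all of $\C[h]$.
\end{proof}

\begin{example}
For $v=h(h-1)$ and $w=h(h-2)$ we get $p_0q_0=h-1$ and $p_1q_1=h+1$, and these two
already generate the unit ideal.
\end{example}

\section{Graded Morita equivalence}

\begin{thm}[Shipman]\label{main}
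There is a strongly graded Morita equivalence between $T(v_1)$ and $T(v_2)$ if
and only if there is a $b\in\C$ such that $v_1(h+b)$ has the same type as
$v_2(h)$.
\end{thm}

\begin{proof}
Write $v=v_1$, $w=v_2$, $A=T(v)$ and $B=T(w)$. We keep the notation $P_j=A[-j]$.

(Only if.) Let $F:B\grMod\to A\grMod$ be a strongly graded Morita equivalence.
Like any $\C$-linear equivalence, it induces a $\C$ algebra isomorphism between
the centers. By Lemma \ref{center}, there are $a,b\in\C$ such that
$z_{F(M)}=aF(z_M)+b$ for all $M$. Take $M=B/Bh$, a nonzero module with $z_M=0$.
By \eqref{shift}, $z$ acts as $a+b$ on $F(M[1])$ and as $b+1$ on $F(M)[1]$. These
modules are isomorphic and nonzero, so $a=1$. Thus $F$ carries the endomorphism
$p(z)$ to $p(z-b)$. It follows that $F$ preserves thin modules and that
\begin{equation}\label{isometry}
d_\la(X,Y)=d_{\la+b}(F(X),F(Y)).
\end{equation}

The module $F(B)$ is projective. It is also finitely generated, since this means
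that it is not a directed union of proper graded submodules, a property that
equivalences preserve. So for some $N$ it is a summand of a finite direct sum of
modules $P_j$ with $j\leq N$. Hence, for every $i\in\Z$, the thin module
$F(B[-i])\cong F(B)[-i]$ is a summand of a finite direct sum of modules $P_j$
with $j\leq N+i$. Fix $\la\in\C$. By Lemma \ref{distance}(iii), we can choose
$j(i)\leq N+i$ with
\[
d_{\la+b}\bigl(F(B[-i]),P_{j(i)}\bigr)=0.
\]
Now \eqref{isometry} and Lemma \ref{distance}(i) give
$d_\la(B,B[-i])=d_{\la+b}(P_{j(0)},P_{j(i)})$. By Lemma \ref{distance}(ii),
applied to both $B$ and $A$, this reads
\[
|s_w(\la)-s_w(\la+i)|=|s_v(\la+b+j(0))-s_v(\la+b+j(i))|.
\]
For $i\ll0$ the second term on each side is zero, and we are left with
$s_w(\la)=s_v(\la+b+j(0))$. As $\la$ was arbitrary,
$s_w(\la+\Z)\subset s_v(\la+b+\Z)$ for all $\la$.

A quasi-inverse of $F$ is again a strongly graded Morita equivalence. It induces
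the inverse isomorphism of centers, so its constant is $-b$, and the same
argument gives the opposite inclusion. Since $s_{v(h+b)}(\la)=s_v(\la+b)$, we
conclude from \eqref{type} that $v(h+b)$ and $w$ have the same type.

(If.) The substitution $h\mapsto h+b$, $t_\pm\mapsto t_\pm$ is an isomorphism of
graded algebras $T(v)\to T(v(h+b))$, so we may assume that $v$ and $w$ have the
same type. By Lemma \ref{bimodules}, $U=H(v,w)$ is a graded $(A,B)$ bimodule,
$V=H(w,v)$ is a graded $(B,A)$ bimodule, $UV\subset A$, $VU\subset B$, and
$1=\sum_kx_ky_k$ for some $x_k\in U$ and $y_k\in V$. Multiplication
$U\tensor_BV\to A$ is an isomorphism of graded bimodules, with inverse
$r\mapsto\sum_krx_k\tensor y_k$. Indeed, for $x\in U$ and $y\in V$ we have
$yx_k\in B$, and so
\[
\sum_kxyx_k\tensor y_k=\sum_kx\tensor yx_ky_k=x\tensor y.
\]
Exchanging $v$ and $w$ gives $V\tensor_AU\cong B$. Therefore $U\tensor_B-$ and
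$V\tensor_A-$ are mutually quasi-inverse $\C$-linear equivalences between the
categories of graded modules, and they commute with the shift.
\end{proof}

The first half of the proof uses the isomorphisms $F(M[1])\cong F(M)[1]$ only one
object at a time. The second half produces an equivalence that commutes with the
shift naturally, and its bimodules also give an equivalence of the ungraded
module categories. So the classification is the same if either of these stronger
properties is added to the definition.

\begin{rmk}\label{zero}
The zero polynomial has no type, and $T(0)$ is in a class by itself. To see this,
let $B=T(0)$. The two homomorphisms $B\to D$ that fix $h$ and send $(\tp,\tm)$ to
$(t,0)$ and to $(0,t^{-1})$ show that each $B_n$ is still free of rank one over
$\C[h]$. So Lemma \ref{center} holds for $B$, and the $B[-i]$ are thin. Given a
strongly graded Morita equivalence from $B$ to $T(v)$ with $v\neq0$, the proof
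above would yield $d_\la(B,B[-1])=d_{\la+b}(P_{j(0)},P_{j(1)})<\infty$. But every
composite $B\to B[-1]\to B$ is zero, because $\tm\tp=0$.
\end{rmk}

\end{document}
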